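\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Resonances and decay rates at conical intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

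\begin{abstract}
We study the resonances of a system of two semiclassical Schr\"odinger equations whose energy surfaces meet at a conical point, in dimension $d=2$ or $3$. The upper surface is confining, with arbitrary classical dynamics, and the lower one is dissociative. We prove that the resonances close to the real axis form an isolated band and obey the Weyl law of the upper surface, and we compute their mean width. The mean decay rate is of order $\eps^{(d-1)/2}$. It equals the Landau--Zener rate of surface hopping multiplied by the universal constant $\zeta(\frac{d+1}2)$, where $\zeta$ is the Riemann zeta function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The molecular Hamiltonian}
Let $d\in\{2,3\}$ and $0<\eps\ll1$. In the Born--Oppenheimer approximation, nuclei moving on two coupled electronic levels are described by
\[
i\eps\partial_t\psi=P\psi,\qquad P=-\frac{\eps^2}{2}\Delta+V(x)\quad\text{on }L^2(\R^d,\C^2).
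\]
The potential is $V=vI_2+A(w)$, where $v:\R^d\to\R$ and $w:\R^d\to\R^d$ are smooth and
\[
A(w)=\begin{pmatrix}w_1&w_2-iw_3\\ w_2+iw_3&-w_1\end{pmatrix},\qquad\text{with }w_3=0\text{ if }d=2 .
\]
Thus $V$ is real symmetric if $d=2$ and Hermitian if $d=3$. In both cases generic crossings are isolated points. We write $\lambda_\pm=v\pm|w|$ for the eigenvalues of $V$, and $h_\pm(x,\xi)=|\xi|^2/2+\lambda_\pm(x)$.

\begin{assumption}[Assumption on the potential]\label{ass:V}\leavevmode
\begin{enumerate}
\item The map $w$ vanishes only at $0$, the matrix $M=\mathrm dw(0)$ is invertible, and $v(0)=0$.
\item For some $r_\infty>0$ and all $|x|\ge r_\infty$, the matrix $V(x)$ depends only on $x/|x|$ and has constant eigenvalues $\lambda_\pm^\infty$.
\end{enumerate}
\end{assumption}

\noindent The second condition plays the role of compact support. The matrix $V$ itself cannot be constant at infinity, because $w/|w|$ has degree $\pm1$.

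\subsection{Resonances}
We use analytic distortion \cite{Hu}; see also \cite[\S4.5]{DZ}. Let $\Xi$ be a smooth function vanishing on $[0,r_\infty]$, with $0<\Xi'\le1$ on $(r_\infty,\infty)$ and $\Xi'=1$ near infinity, and such that $\sqrt\Xi$ and $\sqrt{\Xi'}$ are smooth. The map $x\mapsto x+\mu\,\Xi(|x|)x/|x|$ leaves $V$ unchanged. Conjugating $P$ by the associated unitary operator and continuing to $\mu=i\theta$, with $\theta>0$ small and fixed, we obtain
\[
P_\theta=-\frac{\eps^2}2\nabla\cdot\mathsf G(x)\nabla+V(x)+\eps^2c(x),\qquad
q:=\frac12\mathsf G\xi\cdot\xi=\frac{\xi_{\rm rad}^2}{2(1+i\theta\Xi')^2}+\frac{|\xi|^2-\xi_{\rm rad}^2}{2(1+i\theta\Xi/|x|)^2},
\]
where $\xi_{\rm rad}=\xi\cdot x/|x|$ and $c$ is a bounded scalar function. We have $P_\theta=P$ in $\{|x|\le r_\infty\}$ and $\im P_\theta\le C\eps^2$. The function $-\im q$ is a sum of squares of smooth functions, and it is positive when $|x|>r_\infty$ and $\xi\ne0$.

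For $z$ near the interval $(\lambda_-^\infty,\lambda_+^\infty)$, the operator $P_\theta-z$ is Fredholm of index zero. Its eigenvalues there do not depend on the distortion and satisfy $\im z\le0$. They are the \emph{resonances} of $P$, and we count them with algebraic multiplicity. For $\im z>0$, the resolvents of $P$ and $P_\theta$ agree between cut-offs supported in $\{|x|\le r_\infty\}$.

The \emph{width} of a resonance is $\Gamma(z)=-2\im z$. Since $|e^{-itz/\eps}|^2=e^{-t\Gamma(z)/\eps}$, its \emph{decay rate} is $\Gamma(z)/\eps$.

\subsection{Classical quantities}
We fix an open interval $I\subset(\max(0,\lambda_-^\infty),\lambda_+^\infty)$. At energies in $I$, the conical point is accessible and the motion on the upper surface is bounded.

\subsubsection{Classical trajectories}
An upper or lower \emph{trajectory} of energy $E$ is a $C^1$ curve with $h_\pm(x,\dot x)=E$ that satisfies $\ddot x=-\nabla\lambda_\pm(x)$ wherever $x\neq0$.

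\begin{assumption}[The lower surface is dissociative]\label{ass:dyn}
For $E\in I$, no lower trajectory defined on a half-line is bounded, and no lower trajectory passes twice through the origin.
\end{assumption}

\noindent This holds for instance if $x\cdot\nabla\lambda_-<2(E-\lambda_-)$ on $\R^d\setminus\{0\}$. Nothing is assumed about the upper trajectories.

To obtain examples, take any $w$ as in Assumption~\ref{ass:V}. Set $v=(1-\chi(|x|/\varrho))|w|$, where $\chi$ is a cut-off equal to $1$ near $0$. Then $\lambda_-$ and $x\cdot\nabla\lambda_-$ are $O(\varrho)$, so Assumption~\ref{ass:dyn} holds for $E>C\varrho$. Outside a small ball, $\lambda_+=2|w|$ is an arbitrary positive potential that is constant at infinity.

\subsubsection{The Landau--Zener rate}
Let $k=\sqrt{2E}$. Consider a particle passing the origin with direction $\omega\in\Sph$ and impact parameter $\sqrt\eps\,b$, where $b\perp\omega$. By the Landau--Zener formula \cite{Ze}, it changes surface with probability
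\begin{equation}\label{eq:tau}
\tau(b,\omega)=\exp\Big(-\pi\,\frac{\operatorname{dist}(Mb,\R M\omega)^2}{k|M\omega|}\Big).
\end{equation}
Near the origin the Liouville measure is, to leading order, $\eps^{(d-1)/2}k^{d-1}\,dE\,dt\,db\,d\omega$. The flux of hopping particles at energy $E$ is therefore $\eps^{(d-1)/2}\mathcal F(E)$, where
\begin{equation}\label{eq:flux}
\mathcal F(E)=k^{d-1}\int_{\Sph}\int_{\omega^\perp}\tau\,db\,d\omega=\frac{(2E)^{3(d-1)/4}}{|\det M|}\int_{\Sph}|M\omega|^{\frac{d+1}2}\,d\omega .
\end{equation}
The integral is computed in Appendix~\ref{app:flux}. Let $[E_1,E_2]\subset I$ with $E_1<E_2$. For a uniform population of $\{E_1\le h_+\le E_2\}$, surface hopping gives the decay rate
\[
\mathsf k_{\rm LZ}=\frac{\eps^{\frac{d-1}2}}{\mathcal V}\int_{E_1}^{E_2}\mathcal F(E)\,dE,\qquad \mathcal V=\operatorname{vol}\{E_1\le h_+\le E_2\}.
\]

\subsection{Earlier results and aim of the study}
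The passage of a wave packet through a conical point was described by Hagedorn \cite{Ha} and by Fermanian Kammerer, Gamble and Hari \cite{FGH}. Curely \cite{Cu} treated packets that miss the crossing by a distance of order $\sqrt\eps$ or slightly more. Normal forms and surface hopping descriptions of the Wigner transform are found in \cite{CdV,FG,LT,FL}. These results concern bounded times. The starting point of this article is the question of what the near passages of \cite{Cu} add up to: how long does an excited molecule live? Since $\mathsf k_{\rm LZ}$ is of order $\eps^{(d-1)/2}$, the question involves times far beyond the Ehrenfest time, and we formulate it in terms of resonances.

The closest results concern the rotationally symmetric model $d=2$, $V(x)=A(x)$, which reduces to ordinary differential equations. N\'ed\'elec \cite{Ned} proved that it has resonances. For each fixed angular momentum, Fujii\'e, Lasser and N\'ed\'elec \cite{FLN} located a string of about $\eps^{-1}$ resonances, with widths of order $\eps\ln(1/\eps)$. Quasiclassical formulas for symmetric models are also used in chemistry; see \cite{PMD}.

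For smooth eigenvalues with a coupling of size $\eps$, widths are known in dimension one \cite{FMW,AFH}, and in higher dimension when the decay proceeds by tunnelling \cite{GM,MS}. To our knowledge, no asymptotic formula for the widths produced by a conical intersection has been proved without separation of variables.

\subsection{Main result}
Throughout the paper, $\ell=\ln(1/\eps)$.

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:V} and~\ref{ass:dyn} are satisfied, and let $[E_1,E_2]\subset I$ with $E_1<E_2$. There is $\nu_0>0$ with the following properties, where $\mathcal B_\eps$ denotes the family of resonances in $[E_1,E_2]-i[0,\nu_0\eps\ell]$.
\begin{enumerate}
\item \emph{(Gap.)} For every $\nu_1>\nu_0$ and all small $\eps$, there are no resonances in $[E_1,E_2]-i[\nu_0\eps\ell,\nu_1\eps\ell]$, and $(P_\theta-z)^{-1}$ is bounded there by a power of $\eps^{-1}$.
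\item \emph{(Weyl law.)} As $\eps\to0$, we have $\#\mathcal B_\eps=(2\pi\eps)^{-d}(\mathcal V+o(1))$.
\item \emph{(Total width.)} As $\eps\to0$,
\[
\sum_{z\in\mathcal B_\eps}\Gamma(z)=\frac{\eps^{\frac{d+1}2}}{(2\pi\eps)^{d}}\Big(\zeta\big(\tfrac{d+1}2\big)\int_{E_1}^{E_2}\mathcal F(E)\,dE+o(1)\Big).
\]
\end{enumerate}
In particular, the mean decay rate satisfies
\[
\frac1{\#\mathcal B_\eps}\sum_{z\in\mathcal B_\eps}\frac{\Gamma(z)}\eps=\Big(\zeta\big(\tfrac{d+1}2\big)+o(1)\Big)\,\mathsf k_{\rm LZ}.
\]
\end{theorem}

The factor is $\zeta(3/2)=2.612\ldots$ for $d=2$ and $\pi^2/6$ for $d=3$. The leading term of the total width depends on $V$ only through $M$. By Markov's inequality, all but a fraction $O(1/\Lambda)$ of the resonances in the band have a lifetime $\eps/\Gamma$ of at least $\Lambda^{-1}\eps^{-(d-1)/2}$.

\begin{remark}
The zeta function appears because a channel with transition probability $\tau$ contributes $-\ln(1-\tau)$ to the total width, rather than $\tau$. In nuclear physics this principle is the Moldauer--Simonius relation \cite{Mo,Si}; see \cite{FS} for random matrix models. The same series occurs in Schwinger's vacuum decay rate \cite{Sc}. A rigorous precedent is Sj\"ostrand's formula for the mean imaginary part of damped wave eigenfrequencies \cite{Sj}. The specific difficulty here is that $\tau=1$ on the trajectories that hit the conical point, so the logarithm is singular.
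\end{remark}

\begin{remark}
The theorem does not determine individual widths. It also does not cover crossing sets of positive dimension, or several conical points joined by lower trajectories.
\end{remark}

\subsection{Ideas of the proof and organization of the article}

\subsubsection{An absorber on the upper surface}
All energies below lie in a fixed compact neighborhood of $[E_1,E_2]$ in $I$. Choose $c_0>0$ such that $|w(x)|\ge2c_0|x|$ for $|x|\le r_\infty+1$. Fix a small $r>0$ and a compact energy interval $J$ of length at most $c_0r$. Set $\Sigma_\pm=\{h_\pm\in J,\ |x|\le r_\infty\}$. The bounded open set
\[
\mathcal O=\{r/2<|x|<r_\infty,\ |\xi|^2/2+v(x)<\min J\}
\]
contains $\Sigma_+\cap\{|x|\ge r\}$ and does not meet $\Sigma_-$. Let $a\in C_c^\infty(\mathcal O,[0,1])$ be equal to $1$ on $\Sigma_+\cap\{|x|\ge r\}$. Let $B$ be its Weyl quantization, multiplied on both sides by a real cut-off in $x$ which is supported in $\{r/2<|x|<r_\infty\}$ and equal to $1$ near $\supp a$. We put
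\[
W=B^2,\qquad Q_\kappa=P_\theta+i\kappa W,\qquad\kappa\in\{-1,0,1\}.
\]

\begin{theorem}[Resolvent estimates]\label{thm:res}
There is $\nu_0>0$ such that the following holds for every $\nu_1>\nu_0$, all small $\eps$ and $\re z\in J$. If $|\im z|\le\nu_1\eps\ell$, the operators $Q_{\pm1}-z$ have inverses bounded by a power of $\eps^{-1}$. The same is true of $Q_0-z$ if $\nu_0\eps\ell\le-\im z\le\nu_1\eps\ell$.
\end{theorem}

For $Q_{-1}$ this is a non-trapping estimate. For $Q_1$ and $Q_0$, we must propagate estimates forward on the lower surface and backward on the upper one, as for the Feynman parametrix of \cite{DH}. This amounts to inverting the amplitude for staying on the same surface, which vanishes at $b=0$.

The obstruction disappears at the next order. A first order operator on $\Sph$ appears there, and it is invertible because the eigenvector bundles are twisted. In the symmetric model of \cite{FLN}, this corresponds to the angular momentum being a half-integer.

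\subsubsection{The transmission operator}
We set
\begin{equation}\label{eq:GS}
G(z)=(Q_{-1}-z)^{-1},\qquad S(z)=1+2iBG(z)B,\qquad T(E)=1-S(E)^*S(E).
\end{equation}
The operator $T(E)$ measures the flux that reaches infinity from a source on the upper surface. This use of absorbers follows Seideman and Miller \cite{SM}.

\begin{theorem}[Transmission]\label{thm:trans}
For $E$ in the interior of $J$,
\[
-(2\pi\sqrt\eps)^{d-1}\ln\det(1-T(E))\longrightarrow\zeta\big(\tfrac{d+1}2\big)\mathcal F(E)\qquad\text{as }\eps\to0,
\]
and the left-hand side is bounded, locally uniformly in $E$.
\end{theorem}

\subsubsection{The sum rule}
The resonances are the zeros of a determinant that satisfies an approximate functional equation below the band, with multiplier $\det S$. This equation involves propagation over bounded times only, which is why no hypothesis on the upper dynamics is needed. It gives the Weyl law and the following identity.

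\begin{theorem}[Sum rule]\label{thm:sum}
Let $\varphi$ be smooth and compactly supported in the interior of $J$. Summing over the resonances with $|\im z|\le\nu_0\eps\ell$, we have
\[
\sum_z\varphi(\re z)\,\Gamma(z)=-\frac1{2\pi}\int\varphi(E)\ln\det(1-T(E))\,dE+O(\eps^{3-d}\ell^3).
\]
\end{theorem}

Section~\ref{sec:class} studies the classical quantities and two model problems. Sections~\ref{sec:outer} and~\ref{sec:inner} contain the estimates outside and inside the gap region. Theorem~\ref{thm:res} is proved in Section~\ref{sec:res}, Theorem~\ref{thm:trans} in Section~\ref{sec:trans}, and Theorems~\ref{thm:sum} and~\ref{thm:main} in Section~\ref{sec:final}. Notations and rules of calculus are collected in Appendix~\ref{app}.

\section{Analysis of classical quantities}\label{sec:class}

\subsection{The classical trajectories}
We call upper and lower \emph{curves} the Hamiltonian curves of $\re q+\lambda_\pm$ in $\{0<|x|\le r_\infty+c\}$, with $c>0$ small. In $\{|x|\le r_\infty\}$ they are the trajectories introduced above.

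\begin{lemma}\label{lem:traj}
There are $0<r_0<r_1<r_\infty/2$ and $t_1\ge1$ such that the following holds.
\begin{enumerate}
\item On both surfaces, $\frac{d^2}{dt^2}|x|^2$ is bounded below by a positive constant in $\{|x|\le r_1\}$. No curve stays in this ball for a time $t_1$.
\item Every lower curve is defined for a time less than $t_1$. No lower curve goes from $\{|x|\le r_0\}$ to $\{|x|\ge r_1\}$ and back.
\item On a time interval of length at most $t_1$ on which $|x|\ge\sqrt\eps$, we have $\int dt/|x(t)|\le C\ell$. The linearized flow and its inverse are bounded there by $e^{C\sqrt\ell}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first point follows from $\frac12\frac{d^2}{dt^2}|x|^2=|\xi|^2-x\cdot\nabla\lambda_\pm=2E+O(|x|)$.

Along lower curves, $|x|^2$ is also uniformly convex in the shell $r_\infty\le|x|\le r_\infty+c$. So it suffices to prove the second point inside $\{|x|\le r_\infty\}$. Trajectories have bounded acceleration. Hence any sequence of them in this ball has a subsequence converging in $C^1$, on compact time intervals, to a trajectory. If the durations were unbounded, the limit would be bounded on a half-line. If the last claim failed for a sequence $r_0\to0$, the limit would pass twice through the origin. Both are excluded by Assumption~\ref{ass:dyn}.

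During a visit to $\{|x|\le r_1\}$ we have $|x(t)|\ge c|t-t'|$, where $t'$ is the time of closest approach. The number of visits reaching $\{|x|\le r_1/2\}$ is bounded. This gives the bound on the integral. The $x$-Hessian of the Hamiltonian is $O(1/|x|)$, and its other second derivatives are bounded. For a linearized solution, $|\delta x|+\ell^{-1/2}|\delta\xi|$ therefore has logarithmic derivative $O(\ell^{1/2}+\ell^{-1/2}/|x|)$. We conclude by integration.
\end{proof}

From now on the radius $r$ of the absorber satisfies $r\le r_1$.

\subsection{The Landau--Zener model}
Let $V_1$ and $V_2$ be the linear and quadratic terms of the Taylor expansion of $V$ at $0$. Let $\mu_\pm(y)=\nabla v(0)\cdot y\pm|My|$ and $e_\pm(y)$ be the eigenvalues and eigenprojectors of $V_1(y)$. Given $\omega\in\Sph$, we write $y=b+s\omega$ with $b\perp\omega$, and we set
\[
L=kD_s+V_1(y),\qquad D_s=-i\omega\cdot\nabla_y .
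\]
Let $\Phi(y,\omega)$ be the unitary matrix with $L\Phi=0$ and $\Phi=I_2$ at $s=0$. It is the time-one propagator of the Hamiltonian $t\mapsto\frac skV_1(b+ts\omega)$, which is quadratic in $y$. Duhamel's formula gives $\partial_y^m\partial_\omega^n\Phi=O(\langle y\rangle^{m+2n})$.

\begin{lemma}\label{lem:LZ}
For large $|y|$, there are complementary orthogonal projectors $\Pi^\sharp_\pm(y,\omega)$ such that $\Pi^\sharp_\pm-e_\pm(y)$ is a symbol of order $-2$ in $y$. There are also smooth rank one orthogonal projectors $\pi_\pm^\inn(b,\omega)$ and $\pi_\pm^\out(b,\omega)$, which are symbols of order $0$ in $b$, such that
\begin{equation}\label{eq:jost}
\Phi^*\Pi_\pm^\sharp\Phi=\pi_\pm^\inn+O(|y|^{-\infty})\ \text{ for }s\le0,\qquad
\Phi^*\Pi_\pm^\sharp\Phi=\pi_\pm^\out+O(|y|^{-\infty})\ \text{ for }s\ge0,
\end{equation}
with all derivatives. Moreover,
\begin{equation}\label{eq:LZ}
\tr(\pi_+^\inn\pi_-^\out)=\tr(\pi_-^\inn\pi_+^\out)=\tau,\qquad \pi_-^\inn(0,\omega)=\pi_+^\out(0,\omega)=e_+(\omega).
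\end{equation}
\end{lemma}

\begin{proof}
The superadiabatic recursion \cite{Nen} produces a formal orthogonal projector that commutes with $L$ and has leading term $e_+(y)$. Each step differentiates once in $s$ and divides by the gap $2|My|$, so the $n$-th term is homogeneous of degree $-2n$. We take a Borel sum, and let $\Pi_+^\sharp$ be its spectral projector for the eigenvalue close to $1$. Then $[L,\Pi_\pm^\sharp]=O(|y|^{-\infty})$.

Consequently $\partial_s(\Phi^*\Pi^\sharp_\pm\Phi)=O(|y|^{-\infty})$, with all derivatives. We define $\pi_\pm^\inn$ and $\pi_\pm^\out$ as the limits for $s\to-\infty$ and $s\to+\infty$. This gives \eqref{eq:jost}, and the symbol estimates follow by taking $s=0$.

Up to a scalar term, a shift of $s$ and a constant unitary conjugation, $L$ is the Landau--Zener operator $kD_s+\left(\begin{smallmatrix}|M\omega|s&g\\ g&-|M\omega|s\end{smallmatrix}\right)$ with $g=\operatorname{dist}(Mb,\R M\omega)$. Its transition probability is $\exp(-\pi g^2/(k|M\omega|))$; see \cite{Ze} or the appendix of \cite{FG}. This is the first identity of \eqref{eq:LZ}. For the second, note that $\Phi=e^{-is^2V_1(\omega)/2k}$ at $b=0$, and that $e_-(s\omega)=e_+(\omega)$ for $s<0$.
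\end{proof}

\subsection{The angular operator}
Let $\mathcal L_\pm$ be the line bundles over $\Sph$ with fibers $\operatorname{Ran}e_\pm(\omega)$. Let $\nabla_1,\dots,\nabla_d$ be the components of the tangential gradient on $\Sph$, acting on $\C^2$-valued functions.

\begin{lemma}\label{lem:ang}
Let $N$ be a smooth $2\times2$ matrix function on $\Sph$, which is real if $d=2$. Then
\[
\mathcal D=e_-(\omega)\Big(\sum_j\partial_jV(0)\nabla_j+N\Big):H^2(\Sph,\mathcal L_+)\to H^1(\Sph,\mathcal L_-)
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Up to a constant factor, the principal symbol at $b\perp\omega$ is $e_-A(Mb)e_+$. Its norm is $\operatorname{dist}(Mb,\R M\omega)$, so $\mathcal D$ is elliptic.

Let $d=2$. Since $\omega\mapsto M\omega/|M\omega|$ has degree $\pm1$, the bundles $\mathcal L_\pm$ are complexified M\"obius bundles. The operator $\mathcal D$ has real coefficients, so its kernel is spanned by real sections. A real section of a M\"obius bundle vanishes somewhere. If it solves a regular first order linear equation, it vanishes identically. The same argument applies to $\mathcal D^*$.

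Let $d=3$. The symbol is a real linear isomorphism $T^*\mathbb S^2\to\operatorname{Hom}(\mathcal L_+,\mathcal L_-)$. It defines a complex structure on $\mathbb S^2$, and an isomorphism $\mathcal L_-\simeq\Lambda^{0,1}\otimes\mathcal L_+$, for which $\mathcal D$ is a complex linear Cauchy--Riemann operator. Thus $\mathcal D$ is the $\bar\partial$ operator of a holomorphic structure on $\mathcal L_+$, and $\deg\mathcal L_-=\deg\mathcal L_++2$. Since $\mathcal L_+\oplus\mathcal L_-$ is trivial, $\deg\mathcal L_+=-1$. A holomorphic line bundle of degree $-1$ on the sphere has $H^0=H^1=0$.
\end{proof}

\section{Propagation outside the gap region}\label{sec:outer}

We write
\[
\hbar=\sqrt\eps,\qquad R=\eps^{-\delta},\qquad z=E-i\nu\eps\ell,
\]
where $\delta>0$ is a small constant depending only on $d$, $E\in J$, and $\nu$ stays in a bounded subset of $\R$. The gap region is $\{|x|\le\hbar R\}$. We consider $u\in H^2$ and $f=(Q_\kappa-z)u$.

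For $\Omega\subset\R^{2d}$, let $\|u\|_\Omega$ be the $L^2(\Omega)$ norm of the Gaussian wave packet transform of $u$. Let $\widehat\Omega$ be the $\hbar R^{1/2}$-neighborhood of $\Omega$. We write $\mathsf a\lesssim\mathsf b$ if, for all $N$,
\[
\mathsf a\le C_N\big(\eps^{-K}\mathsf b+\eps^N(\|u\|+\|f\|)\big),
\]
\emph{with $K$ independent of $N$ and $\nu$}. A term is \emph{negligible} if it is $O(\eps^\infty)$ times the norm of the data. Finally, we introduce
\begin{gather*}
\cS_\pm=\{|q+\lambda_\pm-E|\le\hbar R^{2/3}\},\\
\Omega_\pm^\inn=\cS_\pm\cap\{\hbar R/2\le|x|\le\hbar R^2,\ x\cdot\xi\le0\},\qquad
\Omega_\pm^\out=\cS_\pm\cap\{\hbar R/2\le|x|\le\hbar R^2,\ x\cdot\xi\ge0\}.
\end{gather*}
The sets $\cS_\pm$ lie in any given neighborhood of $\Sigma_\pm$ when $\eps$ is small.

\begin{lemma}[Ellipticity]\label{lem:ell}
If $|q+i\kappa a^2+\lambda_\pm-E|\ge\hbar R^{1/2}$ on $\Omega$ for both signs, then $\|u\|_\Omega\lesssim\|f\|_{\widehat\Omega}$. This applies in particular when $\Omega$ is disjoint from $\cS_+\cup\cS_-$.
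\end{lemma}

\begin{proof}
Outside a large compact set we use the usual parametrix. The rest of $\Omega$ is covered by $O(\eps^{-d})$ balls of radius $\hbar$ centered at points $\rho\in\Omega$. Let $X_j$ be the cut-off with symbol $\chi(|\cdot-\rho|/(4^j\hbar R^{1/4}))$.

The principal symbol of $Q_\kappa-z$ at $\rho$ is a normal matrix with inverse $O(\hbar^{-1}R^{-1/2})$. It varies by at most $C_j\hbar R^{1/4}$ on the support of $X_j$. Hence, up to negligible terms,
\[
\|X_ju\|\le\hbar^{-1}\|X_jf\|+C_jR^{-1/4}\|X_{j+1}u\|.
\]
The result follows by iteration.
\end{proof}

\begin{lemma}[Propagation]\label{lem:prop}
Let $\rho(t)=(x(t),\xi(t))$ be an upper or lower curve, for $t$ between $0$ and $t_*$, with $|t_*|\le t_1$. Suppose that its energy is within $\hbar R^{2/3}$ of $E$ and that $|x(t)|\ge\hbar R/2$. For a lower curve assume $t_*\ge0$. For an upper curve assume $\kappa t_*\le0$. Then
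\[
\|u\|_{\{|\rho-\rho(t_*)|\le\hbar\}}\lesssim\eps^{-\nu t_*}\|u\|_{\widehat{\{\rho(0)\}}}+\max(1,\eps^{-\nu t_*})\,\|f\|_{\widehat\rho},
\]
where $\widehat\rho$ is the $\hbar R^{1/2}$-neighborhood of the curve.
\end{lemma}

\begin{proof}
We treat $t_*>0$; the other case follows by reversing time. Negligible terms are omitted.

Let $\Pi,\lambda$ be the eigenprojector and eigenvalue of $V$ attached to the curve, and $\Pi',\lambda'$ the other pair. We smooth them in $\{|x|\le\hbar R/4\}$. The operator $H=Q_\kappa-V$ is scalar. Set $U=e^{-itz/\eps}u$ and $F=e^{-itz/\eps}f$, and note that $|e^{-itz/\eps}|=\eps^{\nu t}$. Near the curve,
\begin{equation}\label{eq:two}
(\eps D_t+H+\lambda)\Pi U=\Pi F+[H,\Pi]U,\qquad (H+\lambda'-z)\Pi'U=\Pi'F-[H,\Pi]U.
\end{equation}

Let $\mathsf D(t)$ be the linearized flow. It is bounded, with its inverse, by $\Lambda=e^{C\sqrt\ell}$, which is smaller than any positive power of $R$. Put $\varrho=\hbar R^{1/4}$, and let $X_j(t)$ have the symbol $\chi(|\mathsf D(t)^{-1}(\rho-\rho(t))|/(4^j\varrho))$. These are nested cut-offs at scale $\varrho/\Lambda$, supported within $C_j\Lambda\varrho$ of $\rho(t)$. We write
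\[
m=|x(t)|,\qquad n_j=\|X_jU\|,\qquad \mathsf f=\eps^{-1}\sup_t\|F(t)\|_{\widehat\rho}.
\]

On the supports, $\partial^n\Pi=O(m^{-n})$ and $\partial^n\lambda=O(m^{1-n})$. Freezing symbols at $\rho(t)$ therefore produces relative errors $O(\Lambda\varrho/m)$, and $\Lambda\varrho/m\le R^{-1/4}$. The symbol of $H+\lambda'-z$ has modulus at least $cm$ at $\rho(t)$. Using the second equation of \eqref{eq:two}, we obtain
\begin{equation}\label{eq:freeze}
\|X_j[H,\Pi]U\|\le\frac\eps m\big(Cn_j+C_jR^{-1/4}n_{j+1}\big),\qquad \|X_j\Pi'U\|\le C_j\big(R^{-1/4}n_{j+1}+\mathsf f\big),
\end{equation}
where $C$ does not depend on $j$.

The symbol of $X_j$ is transported exactly by the second order Taylor polynomial of $\re q+\lambda$ at $\rho(t)$. The $n$-th derivatives of the Taylor remainder are $O(m^{-2}(\Lambda\varrho)^{3-n})$ on the supports. Therefore
\[
\|[\eps D_t+\re H+\lambda,X_j]\Pi U\|\le C_j\eps m^{-2}\Lambda^3\varrho\,n_{j+1}\le C_j\frac\eps mR^{-1/4}n_{j+1}.
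\]

The sign conditions, and the fact that $a=0$ near lower curves, give $\im H=-\sum_lY_l^2+O(\eps^2)$ near the curve. Here the $Y_l$ are self-adjoint, with scalar symbols independent of $\eps$. From $[X,Y^2]=2Y[X,Y]+[[X,Y],Y]$ we get
\[
\re\langle X_jY_l^2\Pi U,X_j\Pi U\rangle\ge-\|[X_j,Y_l]\Pi U\|^2-\|[[X_j,Y_l],Y_l]\Pi U\|\,\|X_j\Pi U\|\ge-C_j\frac{\eps^2\Lambda^2}{\varrho^2}n_{j+1}^2.
\]
Since $\eps\Lambda^2/\varrho^2\le R^{-1/4}$, the first equation of \eqref{eq:two} now yields
\[
\frac d{dt}\|X_j\Pi U\|^2\le\frac Cm\|X_j\Pi U\|^2+\frac{C_j}m\big(R^{-1/4}n_{j+1}^2+\mathsf f^2\big).
\]
Let $N_j=\sup_t\exp(-C\int_0^tdt'/m)\,n_j^2$. By Gr\"onwall's lemma, \eqref{eq:freeze} and Lemma~\ref{lem:traj},
\[
N_j\le C_j\big(\|u\|^2_{\widehat{\{\rho(0)\}}}+\ell\,\mathsf f^2+\ell R^{-1/4}N_{j+1}\big).
\]
We iterate this inequality. The weight is bounded below by a fixed power of $\eps$, so the lemma follows.
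\end{proof}

We apply Lemma~\ref{lem:prop} to bounded sets by covering them with $O(\eps^{-d})$ balls of radius $\hbar$.

\section{Passing through the gap region}\label{sec:inner}

\subsection{Superpositions of modulated plane waves}
We use the variable $y=x/\hbar$ and write $\chi_R=\chi(|y|/R)$. The notation $R^C$ stands for a constant times a power of $R$ whose exponent depends only on $d$.

An \emph{amplitude} is a matrix function $\phi(y,\omega)$, supported in $\{|y|\le CR\}$, with $\partial_y^m\partial_\omega^n\phi=O(R^{C+2m+3n})$. An \emph{angular symbol} is a matrix function $c(b,\omega)$ on $T^*\Sph$ with the same support and derivative bounds. For $\beta\in L^2(\Sph,\C^2)$, we set
\[
\cE[\phi]\beta(x)=\hbar^{-d/2}\Big(\frac k{2\pi\hbar}\Big)^{\frac{d-1}2}\int_{\Sph}e^{ik\omega\cdot y/\hbar}\phi(y,\omega)\beta(\omega)\,d\omega .
\]
A direct computation gives
\begin{equation}\label{eq:PE}
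(P-E)\cE[\phi]=\hbar\,\cE[(L+\hbar L_1)\phi],\qquad L_1=-\tfrac12\Delta_y+\hbar^{-2}\big(V(\hbar y)-\hbar V_1(y)\big).
\end{equation}

Let $\Op$ be a quantization on $\Sph$ with parameter $\hbar/k$, in which $b_j$ is the principal symbol of $\frac{i\hbar}k\nabla_j$ and $\Op(c)^*=\Op(c^*)$. Products are computed at the level of symbols up to $O(\hbar R^C)$. The following rules are checked in Appendix~\ref{app:E}:
\begin{align}
\cE[\phi]^*\cE[\psi]&=\Op\Big(\int\phi^*\psi\,ds\Big)+O(\hbar R^C),\label{eq:E1}\\
\cE[\phi]\Op(c)&=\cE[\phi c]+O(\hbar R^C),\label{eq:E2}\\
\Op(c)\beta&=c(0,\cdot)\beta+O(\hbar R^C\|\beta\|_{H^1}).\label{eq:E3}
\end{align}
In particular $\|\cE[\phi]\|\le R^C$. Sobolev norms on $\Sph$ are the ordinary ones, without $\hbar$.

\begin{lemma}\label{lem:loc}
Let $\phi$ be an amplitude.
\begin{enumerate}
\item The function $\cE[\phi]\beta$ is negligible outside the set of points $(\hbar y,k\omega+\hbar\upsilon)$ with $|\upsilon|\le R^3$ and $\operatorname{dist}(y,\supp\phi(\cdot,\omega))\le R^{1/2}$.
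\item Suppose that $\phi$ is supported in $\{|y|\ge cR\}$ and that $(kD_s+\mu_\pm(y))^n\phi=O(1)$ for every $n$. Then $\cE[\phi]\beta$ is negligible outside $\cS_\pm$.
\item The hypothesis of (2) holds for $\phi=\sigma\Pi_\pm^\sharp\Phi$, if $\sigma$ is a scalar amplitude supported in $\{|y|\ge cR\}$ and bounded together with its $s$-derivatives.
\end{enumerate}
\end{lemma}

\begin{proof}
We may fix $\omega$. Up to a phase and a power of $\hbar$, the wave packet transform at $(\hbar y_0,k\omega+\hbar\upsilon)$ is $\int e^{-|y-y_0|^2/2-i\upsilon\cdot y}\phi\,dy$. The Gaussian decay and integration by parts in $y$ give (1).

For (2), we cut off to $|y-y_0|\le R^{1/4}$ and integrate by parts with $kD_s+\mu_\pm(y_0)$. If $|k\omega\cdot\upsilon+\mu_\pm(y_0)|\ge R^{1/2}$, each step gains $R^{-1/4}$. At the remaining points,
\[
h_\pm-E=\hbar(k\omega\cdot\upsilon+\mu_\pm(y_0))+O(\hbar^2R^6)=O(\hbar R^{1/2}).
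\]

For (3), let $\Psi=\Pi_\pm^\sharp\Phi$. Then $(kD_s+\mu_\pm)\Psi=-(V_1-\mu_\pm)\Pi_\pm^\sharp\Psi+O(|y|^{-\infty})$, and $(V_1-\mu_\pm)\Pi_\pm^\sharp$ is a symbol of order $-1$. We conclude by induction on $n$.
\end{proof}

\subsection{Representation of the solutions}
Fix a real $\vartheta\in C_c^\infty((-2,-1))$ with integral $1$. We define
\[
\psi_0=R^{-1}\vartheta(s/R)\,\chi(|b|/4R)\,\Phi,\qquad \alpha=\cE[\psi_0]^*u\in L^2(\Sph,\C^2).
\]
We denote by $\mathfrak e$ any quantity of the form
\[
\mathfrak e=\hbar R^C\|u\|_{L^2(|x|\le10\hbar R)}+\mathfrak d,\qquad\text{with}\quad\mathfrak d\lesssim\|f\|_{L^2(|x|\le r/2)}.
\]
Note that $\hbar R^C\|\alpha\|=O(\mathfrak e)$.

\begin{lemma}\label{lem:rep}
If the amplitude $\psi$ is supported in $\{|b|\le4R,\ |s|\le4R\}$, then
\begin{equation}\label{eq:weak}
\cE[\psi]^*u=\Op\Big(\int\psi^*\Phi\,ds\Big)\alpha+O(\mathfrak e).
\end{equation}
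Moreover, in $L^2(\R^d)$,
\begin{equation}\label{eq:strong}
\chi_Ru=\cE[\chi_R\Phi]\alpha+O(\mathfrak e).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q_\kappa=P$ near the origin and $|z-E|\le\hbar^2R$, equation \eqref{eq:PE} gives $\cE[L\phi]^*u=O(\mathfrak e)$ for every amplitude $\phi$ supported in $\{|y|\le10R\}$.

Let $c=\int\Phi^*\psi\,ds$. Then $\int\Phi^*(\psi-\psi_0c)\,ds=0$. Hence
\[
\phi=\frac ik\Phi\int_{-\infty}^s\Phi^*(\psi-\psi_0c)\,ds'
\]
is such an amplitude, and $L\phi=\psi-\psi_0c$. Now \eqref{eq:weak} follows from \eqref{eq:E2}.

Let $u'=\chi_Ru-\cE[\chi_R\Phi]\alpha$. For $|\sigma|\le R^2$, apply \eqref{eq:weak} to $\psi=\chi_Re^{i\sigma s}$ and use \eqref{eq:E1}. This gives $\cE[\chi_{2R}e^{i\sigma s}]^*u'=O(\mathfrak e)$. The left-hand side is the normalized restriction of the Fourier transform of $u'$ to the sphere $|\xi|=k+\hbar\sigma$. By Plancherel's formula in polar coordinates, the part of $u'$ with $||\xi|-k|\le\hbar R^2$ has squared norm at most
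\[
C\int_{|\sigma|\le R^2}\|\cE[\chi_{2R}e^{i\sigma s}]^*u'\|^2\,d\sigma=O(\mathfrak e^2).
\]
At the other frequencies, $\chi_Ru$ is $O(\mathfrak d)$ by Lemma~\ref{lem:ell}. The function $\cE[\chi_R\Phi]\alpha$ is negligible there, because each $y$-derivative of $\chi_R\Phi$ costs only a factor $R$.
\end{proof}

\subsection{The estimate at the conical point}

\begin{prop}\label{prop:cone}
For $\bullet=\inn$ and for $\bullet=\out$,
\[
\|u\|_{L^2(|x|\le2\hbar R)}\lesssim\|f\|+\|u\|_{\Omega_-^\inn}+\|u\|_{\Omega_+^\bullet}.
\]
\end{prop}

\begin{proof}
In this proof, $\mathfrak d$ may be any quantity that is $\lesssim$ the right-hand side. Let $\chi_b=\chi(|b|/2R)$ and $\alpha'=\Op(\chi_b)\alpha$. We claim that
\begin{equation}\label{eq:claim}
\|\alpha'\|=O(\hbar^{-2/3}\mathfrak e).
\end{equation}
By \eqref{eq:strong} and \eqref{eq:E2}, the claim implies
\[
\|u\|_{L^2(|x|\le\hbar R)}\le\hbar^{1/3}R^C\|u\|_{L^2(|x|\le10\hbar R)}+\mathfrak d .
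\]
The proof is unchanged if $R$ is replaced by $2\cdot10^jR$ in all cut-offs, with the same sets $\Omega$. Since $\hbar^{1/3}R^C\le\hbar^{1/4}$ for small $\delta$, the proposition then follows by iteration. It remains to prove \eqref{eq:claim}.

\smallskip\noindent\emph{Step one: the two conditions on $\alpha$.}
Apply \eqref{eq:weak} to the amplitudes $R^{-1}\vartheta(s/R)\chi_b\Phi\pi_\pm^\inn$ and $R^{-1}\vartheta(-s/R)\chi_b\Phi\pi_+^\out$. By \eqref{eq:jost} and Lemma~\ref{lem:loc}, the corresponding test functions are negligible outside $\Omega_\pm^\inn$ and $\Omega_+^\out$ respectively. Hence
\begin{equation}\label{eq:cond}
\Op(\chi_b\pi_-^\inn)\alpha=O(\mathfrak e),\qquad\Op(\chi_b\pi_+^\bullet)\alpha=O(\mathfrak e).
\end{equation}
If $\bullet=\inn$, adding these relations proves \eqref{eq:claim}. From now on, $\bullet=\out$.

\smallskip\noindent\emph{Step two: angular regularity.}
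By \eqref{eq:LZ}, $\det(\pi_-^\inn+\pi_+^\out)=1-\tau$. Write $\tau=e^{-\mathsf q}$, where $\mathsf q$ is a positive definite quadratic form in $b$. The function $\mathsf q/(1-\tau)$ is smooth. Therefore $\mathsf q\,(\pi_-^\inn+\pi_+^\out)^{-1}$ extends smoothly across $b=0$.

We cut this matrix off outside the support of $\chi_b$, quantize it, and apply it to the sum of the relations \eqref{eq:cond}. We obtain $\Op(\mathsf q)\alpha'=O(\mathfrak e)$. We may take for $\Op(\mathsf q)$ a fixed second order elliptic differential operator multiplied by $\hbar^2$. Since $\|\alpha'\|=O(\hbar^{-1}\mathfrak e)$, elliptic regularity gives
\begin{equation}\label{eq:H2}
\|\alpha'\|_{H^2}=O(\hbar^{-2}\mathfrak e).
\end{equation}

\smallskip\noindent\emph{Step three: low angular frequencies.}
By \eqref{eq:cond}, \eqref{eq:E3} and \eqref{eq:LZ},
\begin{equation}\label{eq:plus}
\langle\alpha,e_+(\omega)\beta\rangle=O(\mathfrak e)\|\beta\|_{H^1}\qquad\text{for all }\beta.
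\end{equation}
To control the other component, let $\beta$ be a smooth section of $\mathcal L_+$, and consider the scalar amplitude
\[
\phi=\chi(s/R)\,\chi(|b|)\,e^{-is^2\mu_+(\omega)/2k}.
\]
Since $V_1(y)=sV_1(\omega)+V_1(b)$, we have $(L\phi)\beta=\phi'\beta+\phi V_1(b)\beta$, where $\phi'$ contains the derivative of $\chi(s/R)$. On the support of $\phi'$, the difference $\mu_{\operatorname{sgn}s}(y)-s\mu_+(\omega)$ is bounded, together with its $s$-derivatives. By Lemma~\ref{lem:loc}, $\cE[\phi']\beta$ is negligible outside $\Omega_-^\inn\cup\Omega_+^\out$.

In the term containing $V_1(b)$, we use $b_je^{ik\omega\cdot y/\hbar}=\frac\hbar{ik}\nabla_je^{ik\omega\cdot y/\hbar}$ and integrate by parts on the sphere. The transpose of $\nabla_j$ is $-\nabla_j+(d-1)\omega_j$. Together with \eqref{eq:PE}, this gives
\[
(P-\bar z)\cE[\phi]\beta=\hbar\,\cE[\phi']\beta+\hbar^2\Big(\sum_j\cE[\psi_j]\nabla_j\beta+\cE[\psi_*]\beta\Big),
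\]
where $\nabla=(\nabla_j)_j$ acts at fixed $y$ and
\[
\psi_j=\frac ik\phi\,\partial_jV(0),\qquad\psi_*=\frac ikV_1\big(\nabla\phi-(d-1)\phi\,\omega\big)+\Big(L_1+\frac{E-\bar z}\eps\Big)\phi .
\]
We pair this identity with $u$. The left-hand side and the first term on the right contribute $O(\mathfrak d)\|\beta\|$, even after division by $\hbar^2$. To the remaining terms we apply \eqref{eq:weak} and \eqref{eq:E3}. We find
\[
\langle\alpha,\mathcal K\beta\rangle=O(\mathfrak e)\|\beta\|_{H^2},\qquad
\mathcal K\beta=\int e^{is^2V_1(\omega)/2k}\Big(\sum_j\psi_j\nabla_j\beta+\psi_*\beta\Big)\Big|_{b=0}\,ds .
\]
Since $\|\mathcal K\beta\|_{H^1}\le R^C\|\beta\|_{H^2}$, \eqref{eq:plus} allows us to replace $\mathcal K\beta$ by $e_-\mathcal K\beta$.

Scalar matrices and multiples of $V_1(\omega)$ vanish between $e_-$ and $e_+$. At $b=0$ we have $\nabla\phi=-\frac{is^2}{2k}\phi\nabla\mu_+$. Set $\varkappa=|M\omega|/k$ and $N_0=\frac1{2k^2}V_1(\nabla\mu_+)+V_2(\omega)$. Then
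\[
e_-\mathcal K\beta=\int\chi(s/R)e^{-i\varkappa s^2}e_-\Big(\frac ik\sum_j\partial_jV(0)\nabla_j\beta+s^2N_0\beta\Big)ds+O(\hbar R^C\|\beta\|).
\]
Up to $O(R^{-\infty})$, the two Fresnel integrals are equal to $\sqrt{\pi/(i\varkappa)}$ and $(2i\varkappa)^{-1}\sqrt{\pi/(i\varkappa)}$. Therefore
\[
e_-\mathcal K\beta=\frac ik\sqrt{\frac\pi{i\varkappa}}\;\mathcal D\beta+O(\hbar R^C\|\beta\|_{H^1}),
\]
where $\mathcal D$ is the operator of Lemma~\ref{lem:ang} with $N=-kN_0/(2\varkappa)$. This matrix is real if $d=2$.

The operator $\mathcal D$ does not depend on $\eps$ and depends continuously on $E$, so its inverse is uniformly bounded. We conclude that $\langle\alpha,\beta'\rangle=O(\mathfrak e)\|\beta'\|_{H^1}$ for every section $\beta'$ of $\mathcal L_-$. With \eqref{eq:plus} and \eqref{eq:E3}, this gives $\|\alpha'\|_{H^{-1}}=O(\mathfrak e)$.

Finally, $\|\alpha'\|\le\|\alpha'\|_{H^{-1}}^{2/3}\|\alpha'\|_{H^2}^{1/3}$, and \eqref{eq:H2} yields \eqref{eq:claim}.
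\end{proof}

\section{Resolvent estimates and the functional equation}\label{sec:res}

\subsection{The resolvent estimates}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
The operators are Fredholm of index zero, so it suffices to bound $u$ in terms of $f$. By Lemma~\ref{lem:ell}, we only need to consider $\cS_+\cup\cS_-$. Let $\mathcal C=\|u\|_{L^2(|x|\le2\hbar R)}$.

\smallskip\noindent\emph{The lower surface.}
Let $\mathcal N$ be any fixed neighborhood of $\Sigma_-$. We follow lower curves backward until $|x|=r_\infty+c$, where $Q_\kappa-z$ is elliptic, or until $|x|=\hbar R$. For small $c$ they remain in $\mathcal N$. By Lemma~\ref{lem:traj}, a curve issued backward from $\Omega_-^\inn$ reaches $|x|=r_\infty+c$ without coming closer to the origin than its starting point. Lemmas~\ref{lem:ell} and~\ref{lem:prop} give
\begin{equation}\label{eq:lower}
\|u\|_{\Omega_-^\inn}\lesssim\eps^{-|\nu|t_1}\|f\|_{\mathcal N},\qquad\|u\|_{\cS_-}\lesssim\eps^{-|\nu|t_1}(\|f\|_{\mathcal N}+\mathcal C).
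\end{equation}

\smallskip\noindent\emph{The upper surface, $\kappa=\pm1$.}
The operator is elliptic on $\cS_+\cap\{|x|\ge r\}$. If $\kappa=-1$, we follow upper curves backward and take $\bullet=\inn$. If $\kappa=1$, we follow them forward and take $\bullet=\out$. We stop when $|x|=r$ or when the curve enters the gap region. Curves issued from $\Omega_+^\bullet$ move away from the origin and reach $|x|=r$. Hence
\begin{equation}\label{eq:upper}
\|u\|_{\Omega_+^\bullet}\lesssim\eps^{-|\nu|t_1}\|f\|_{L^2(|x|\le2r)},\qquad\|u\|_{\cS_+}\lesssim\eps^{-|\nu|t_1}(\|f\|+\mathcal C).
\end{equation}
Proposition~\ref{prop:cone} now bounds $\mathcal C$, and we get $\|u\|\lesssim\eps^{-2|\nu|t_1}\|f\|$.

\smallskip\noindent\emph{The upper surface, $\kappa=0$ and $\nu>0$.}
Let $\mathcal U$ be the norm of $u$ on $\{|h_+-E|\le2\hbar R^{2/3}\}$, a set that contains $\widehat{\cS_+}$. Outside the gap region, the points of this set that are not in $\cS_+$ are covered by Lemma~\ref{lem:ell}.

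From a point of $\cS_+$ outside the gap region, we follow the curve forward for time $1$, or until it enters that region. Lemma~\ref{lem:prop}, applied with $t_*<0$, gives
\[
\mathcal U\lesssim\eps^\nu\mathcal U+\mathcal C+\|f\|.
\]
From $\Omega_+^\out$, we follow the curve until $|x|=r_1$, which takes at least a fixed time $t_0>0$. This gives $\|u\|_{\Omega_+^\out}\lesssim\eps^{\nu t_0}\mathcal U+\|f\|$. By Proposition~\ref{prop:cone} and \eqref{eq:lower},
\[
\mathcal C\lesssim\eps^{\nu t_0}\mathcal U+\|f\|+\eps^{-\nu t_1}\|f\|_{\mathcal N}.
\]
The exponents hidden in $\lesssim$ do not depend on $\nu$. So the terms containing $\mathcal U$ can be absorbed when $\nu\ge\nu_0$, with $\nu_0$ large. Since $\supp a$ is disjoint from $\Sigma_-$, we obtain
\begin{equation}\label{eq:noloss}
\mathcal U+\mathcal C+\|Bu\|\lesssim\|f\|+\eps^{-\nu t_1}\|f\|_{\mathcal N}.
\end{equation}
Together with \eqref{eq:lower}, this completes the proof.
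\end{proof}

\subsection{The functional equation}
With the notation \eqref{eq:GS}, we define the holomorphic functions
\[
D(z)=\det(1+iBG(z)B),\qquad D^*(z)=\overline{D(\bar z)},\qquad\Theta(z)=\det S(z).
\]
Since $(P_\theta-z)G=1+iWG$, the zeros of $D$ are the resonances, with multiplicity. Let $\mathcal R(z)=B(P_\theta-z)^{-1}B$. The resolvent identity gives
\begin{equation}\label{eq:dets}
1+iBGB=(1-i\mathcal R)^{-1},\qquad S=(1+i\mathcal R)(1-i\mathcal R)^{-1},\qquad S^{-1}=1-2iB(Q_1-z)^{-1}B.
\end{equation}
By Theorem~\ref{thm:res}, $S^{-1}$ is polynomially bounded, and $\Theta$ has no zeros in the strips considered. For $\im z>0$ we have $\mathcal R(z)=B(P-z)^{-1}B$, whose imaginary part is non-negative. Hence $\|S(z)\|\le1$ for $\im z\ge0$, and $T(E)\ge0$.

\begin{prop}\label{prop:fe}
There is $\nu_*>\nu_0+1$ such that $D(z)=\Theta(z)D^*(z)(1+O(\eps^3))$ when $|\nu-\nu_*|\le1$.
\end{prop}

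\begin{proof}
Let $X$ be a cut-off whose symbol is independent of $\eps$, supported in $\mathcal O$, and equal to $1$ near $\supp a$. For $g\in L^2$ and $\nu\ge\nu_0$, let $u_0=(P-z)^{-1}Bg$, where we use the $L^2$ resolvent of the self-adjoint operator $P$. Then $\|u_0\|\le C\eps^{-1}\|g\|$.

Lemmas~\ref{lem:ell} and~\ref{lem:prop} are local, so they apply to $u_0$ in $\{|x|<r_\infty\}$. Upper curves issued from the region where the symbol of $X$ is not locally constant avoid $\supp a$ and the origin for a fixed time $c>0$. Therefore $\|[P,X]u_0\|\le C\eps^{c\nu-K}\|g\|$.

Up to a negligible term, $u=Xu_0-(P_\theta-z)^{-1}Bg$ solves $(P_\theta-z)u=[P,X]u_0$. This right-hand side is negligible on a neighborhood $\mathcal N$ of $\Sigma_-$. Since $\mathcal R(\bar z)^*=B(P-z)^{-1}B$, estimate \eqref{eq:noloss} gives
\[
\|\mathcal R(z)-\mathcal R(\bar z)^*\|\le C\eps^{c\nu-K},
\]
with a new $K$ independent of $\nu$. The operator $B$ has rank $O(\eps^{-d})$ up to a negligible error, so the same bound holds in trace norm with $K+d$ in place of $K$.

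By \eqref{eq:dets},
\[
\frac{\Theta(z)D^*(z)}{D(z)}=\det\big[(1+i\mathcal R(z))(1+i\mathcal R(\bar z)^*)^{-1}\big].
\]
The last factor has norm at most $1$, because $\im\mathcal R(\bar z)^*\le0$. It suffices to take $\nu_*$ large.
\end{proof}

\subsection{Estimates on and above the real axis}
Let $u=G(z)Bg$. Then $(P_\theta-z)u=B(g+iBu)$ and $Sg=g+2iBu$. It follows that $\|g\|^2-\|Sg\|^2=-4\im\langle(P_\theta-z)u,u\rangle$, that is,
\begin{equation}\label{eq:SS}
1-S^*S=4(\im z)\,BG^*GB+T(z),\qquad T(z)=-4BG^*(\im P_\theta)GB.
\end{equation}
This extends the definition of $T(E)$.

\begin{lemma}\label{lem:real}
Let $\re z$ lie in a compact subset of the interior of $J$, and let $0\le\im z\le\eps$.
\begin{enumerate}
\item We have $\|G(z)\|\le C\eps^{-1}$ and $\|G(z)B\|\le C\eps^{-1/2}$.
\item There is a subspace of codimension at most $n_\eps=CR^{d+1}\hbar^{1-d}$ such that, for $g$ in this subspace, $G(z)Bg$ is negligible outside any fixed neighborhood of $\Sigma_+\cup\supp a$. In particular, $T(z)$ has rank at most $n_\eps$, up to an error that is negligible in trace norm.
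\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use the semiclassical maximum principle, in the manner of \cite{TZ}. On $\im z'=\eps$ we have $\|G(z')\|\le2/\eps$, because $\im Q_{-1}\le C\eps^2$. On the rectangle $J+i[-\eps\ell,\eps]$, Theorem~\ref{thm:res} gives $\|G(z')\|\le\eps^{-K}$. Hence
\[
G(z')\exp\big(-(z'-\re z)^2/\eps-iKz'/\eps\big)
\]
is $O(1/\eps)$ on the boundary of the rectangle, and therefore at $z'=z$. The second bound follows by applying
\[
\|Bu\|^2\le\im\langle(Q_{-1}^*-\bar z)u,u\rangle+C\eps^2\|u\|^2
\]
to $u=G^*g$.

(2) By Lemma~\ref{lem:ell}, the norm of $u=GBg$ on $\{|x|\le2\hbar R\}$ is $\lesssim\|Zu\|$. Here $Z$ is a cut-off at scale $\hbar R$ to the set $\{|x|+||\xi|-k|\le C\hbar R\}$, which has volume $O((\hbar R)^{d+1})$. Up to a negligible error, $Z$ is equal to an operator $Z'$ of rank at most $n_\eps$; see Appendix~\ref{app:not}.

For $g$ in the kernel of $Z'GB$, estimate \eqref{eq:lower} shows that $u$ is negligible on $\cS_-$. Lemma~\ref{lem:ell} gives the first assertion. The second follows because $\im P_\theta$ is supported in $\{|x|\ge r_\infty\}$.
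\end{proof}

\section{The transmission operator}\label{sec:trans}

In this section $z=E$ is real. Let $\psi_+=\psi_0\pi_+^\inn$. The normalized incoming amplitude produced by the source $Bg$ is $\mathcal Jg$, where
\[
\mathcal J=\sqrt{2k\hbar}\;\cE[\psi_+]^*GB.
\]

\subsection{The incoming amplitude}

\begin{lemma}\label{lem:JJ}
We have $\mathcal J\mathcal J^*=\Op\big(\chi(|b|/4R)^2\pi_+^\inn\big)+O(\hbar R^C)$.
\end{lemma}

\begin{proof}
The resolvent identity reads $\im G=G(W-\im P_\theta)G^*$. By \eqref{eq:upper} and Lemma~\ref{lem:loc}, the operator $\cE[\psi_+]^*G$ is negligible on functions supported in $\{|x|\ge r_\infty\}$. Hence, up to a negligible term,
\[
\mathcal J\mathcal J^*=2k\hbar\,\im\big(\cE[\psi_+]^*G\,\cE[\psi_+]\big).
\]

Let $u=G\cE[\psi_+]\beta$, and consider the set $\{|x|\le20\hbar R,\ x\cdot\xi\le-3\hbar R|\xi|\}$. The curves issued backward from its intersection with $\cS_\pm$ reach the absorber or the distorted region without meeting the source. So $u$ is negligible on this set, by Lemmas~\ref{lem:ell} and~\ref{lem:prop}. Define
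\[
\phi_0=-\frac ik\Phi\int_s^\infty\Phi^*\psi_+\,ds',\qquad\phi_1=\frac ik\Phi\int_s^\infty\Phi^*L_1\phi_0\,ds',\qquad\phi=\chi(s/4R)(\phi_0+\hbar\phi_1).
\]
Then $L\phi_0=\psi_+$ and $L\phi_1=-L_1\phi_0$, and both functions vanish for $s\ge-R$. By \eqref{eq:PE},
\[
(P-E)\cE[\phi]=\hbar\,\cE[\psi_+]+\hbar\,\cE[\psi']+O(\hbar^3R^C),
\]
where $\psi'$ is supported in $\{-8R\le s\le-4R\}$.

We pair this identity with $u$. The term containing $\psi'$ is negligible, and $\|u\|\le\hbar^{-2}R^C\|\beta\|$ by Lemma~\ref{lem:real}. Thus
\[
\hbar\,\cE[\psi_+]^*G\,\cE[\psi_+]=\cE[\phi]^*\cE[\psi_+]+O(\hbar R^C).
\]
The lemma now follows from \eqref{eq:E1} and from $\int\phi_0^*\psi_+\,ds=\frac i{2k}\chi(|b|/4R)^2\pi_+^\inn$.
\end{proof}

\subsection{The outgoing flux}

\begin{prop}\label{prop:eig}
List the positive eigenvalues of $T(E)$, and those of $\Op(\tau\pi_+^\inn)$, in decreasing order, completing the lists with zeros if necessary. Corresponding terms differ by $O(\hbar^{1/2}R^C)$.
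\end{prop}

\begin{proof}
Let $\|g\|=1$ and $u=GBg$. By Lemma~\ref{lem:real}, the error $\mathfrak e$ in Lemma~\ref{lem:rep} is $O(R^C)$. By \eqref{eq:lower}, $u$ is negligible on $\Omega_-^\inn$. Hence, up to a negligible term,
\[
\alpha=(2k\hbar)^{-1/2}\mathcal Jg,\qquad\text{and so}\quad\|\alpha\|\le\hbar^{-1/2}R^C .
\]

Let $\chi'=\chi_{R/4}$. The sets $\cS_+$ and $\cS_-$ are at distance at least $c\hbar R$ from each other in $\{|y|\ge R/8\}$. We can therefore choose a cut-off $X$ at scale $\hbar R$, compactly supported in $\{|x|<r_\infty\}$, whose symbol equals $1$ near $\cS_+\cup\supp a$ and equals $\chi'$ near $\cS_-$. Here ``near'' means within a small multiple of $\hbar R$.

Let $Z$ be a cut-off at the same scale, compactly supported in $\{R/8\le|y|\le3R/4\}$. Above a neighborhood of $\supp\nabla\chi'$, we require its symbol to equal $1$ near $\cS_-$ and $0$ near $\cS_+$.

The function $(P_\theta-E)u$ lies in the range of $B$, and $u$ is negligible outside $\cS_+\cup\cS_-\cup\widehat{\supp a}$. Up to negligible terms, we thus have
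\[
\langle Tg,g\rangle=-4\im\langle X(P-E)u,u\rangle=-2\langle i[P,X]u,u\rangle=-2\langle i[P,\chi']Zu,u\rangle .
\]
Since $\|[P,\chi']Z\|\le C\hbar$, we may replace $u$ by $\cE[\chi_R\Phi]\alpha$ at the cost of $O(\hbar^{1/2}R^C)$. Write $\Phi=\Pi_+^\sharp\Phi+\Pi_-^\sharp\Phi$. By Lemma~\ref{lem:loc} and \eqref{eq:PE},
\[
i[P,\chi']Z\,\cE[\chi_R\Phi]=\hbar k\,\cE[(\partial_s\chi')\Pi_-^\sharp\Phi]+O(\hbar^2R^C).
\]
By \eqref{eq:jost},
\[
-\int(\partial_s\chi')\,\Phi^*\Pi_-^\sharp\Phi\,ds=c+O(R^{-\infty}),\qquad c=\chi(4|b|/R)(\pi_-^\out-\pi_-^\inn).
\]
Rule \eqref{eq:E1} now gives $T=\mathcal J^*\Op(c)\mathcal J+O(\hbar^{1/2}R^C)$ in operator norm.

The non-zero eigenvalues of $\mathcal J^*\Op(c)\mathcal J$ are those of $(\mathcal J\mathcal J^*)^{1/2}\Op(c)(\mathcal J\mathcal J^*)^{1/2}$. Lemma~\ref{lem:JJ}, the sharp G\aa rding inequality and the inequality $\|A_1^{1/2}-A_2^{1/2}\|\le\|A_1-A_2\|^{1/2}$ for non-negative operators give
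\[
(\mathcal J\mathcal J^*)^{1/2}=\Op\big(\chi(|b|/4R)\pi_+^\inn\big)+O(\hbar^{1/2}R^C).
\]
By \eqref{eq:LZ}, $\pi_+^\inn c\,\pi_+^\inn=\tau\pi_+^\inn+O(R^{-\infty})$. We conclude with the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Let $n(\lambda)$ be the number of eigenvalues of $T(E)$ larger than $\lambda$, so that
\[
-\ln\det(1-T(E))=\int_0^1\frac{n(\lambda)}{1-\lambda}\,d\lambda .
\]
The symbol $\tau\pi_+^\inn$ is a Schwartz function independent of $\eps$. Weyl's law and Proposition~\ref{prop:eig} give, for fixed $\lambda\in(0,1)$,
\[
(2\pi\hbar/k)^{d-1}n(\lambda)\longrightarrow\operatorname{vol}\{\tau>\lambda\}.
\]
Since $\tau\le e^{-c|b|^2}$, the sharp G\aa rding inequality gives $\Op(\tau\pi_+^\inn)\le e^{c'\hbar^2\Delta_{\Sph}}+C\hbar$. Counting spherical harmonics, we deduce
\begin{equation}\label{eq:dom}
n(\lambda)\le C\hbar^{1-d}|\ln\lambda|^{\frac{d-1}2}\qquad\text{for }\hbar^{1/3}\le\lambda\le1-\hbar^{1/3}.
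\end{equation}
The function $|\ln\lambda|^{(d-1)/2}/(1-\lambda)$ is integrable, so dominated convergence applies on this range.

By Lemma~\ref{lem:real}, the range $\lambda\le\hbar^{1/3}$ contributes $O(n_\eps\hbar^{1/3})=o(\hbar^{1-d})$. Since $S^{-1}$ is polynomially bounded, $n(\lambda)=0$ for $\lambda>1-\eps^K$. By \eqref{eq:dom} and monotonicity, the range $\lambda\ge1-\hbar^{1/3}$ therefore contributes $O(\hbar^{1-d}\hbar^{(d-1)/6}\ell)=o(\hbar^{1-d})$. These bounds are locally uniform in $E$.

The limit in the theorem is thus
\[
k^{d-1}\iint-\ln(1-\tau)\,db\,d\omega=\sum_{n\ge1}\frac{k^{d-1}}n\iint\tau^n\,db\,d\omega=\sum_{n\ge1}n^{-1-\frac{d-1}2}\,\mathcal F(E),
\]
because $\tau$ is a Gaussian function of $b$.
\end{proof}

\section{Distribution of the resonances}\label{sec:final}

Let $\eta=\nu_*\eps\ell$, and let $\varphi$ be a real smooth function, compactly supported in the interior of $J$. Sums run over the resonances with $|\im z|\le\eta$. By Theorem~\ref{thm:res}, these are the resonances with $|\im z|\le\nu_0\eps\ell$.

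Up to a negligible error, $B$ has rank $O(\eps^{-d})$. Hence Theorem~\ref{thm:res} and \eqref{eq:dets} give $\ln|D|\le C\eps^{-d}\ell$ and $\big|\ln|\Theta|\big|\le C\eps^{-d}\ell$ for $|\im z|\le5\eta$. They also give $\ln|D|\ge-C\eps^{-d}\ell$ on the line $\im z=\eta$. The sub-mean value inequality, on discs of radius $4\eta$ centered on this line, yields
\begin{equation}\label{eq:L1}
\int_{\supp\varphi}\int_{-\eta}^{\eta}\Big(\big|\ln|D|\big|+\big|\ln|\Theta|\big|\Big)(E+i\gamma)\,d\gamma\,dE\le C\eta\,\eps^{-d}\ell .
\end{equation}

\subsection{The Weyl law}

\begin{prop}\label{prop:weyl}
If $0\le\varphi\le1$, then
\[
\limsup_{\eps\to0}\Big|(2\pi\eps)^d\sum_z\varphi(\re z)-\int\varphi(h_+)\,dx\,d\xi\Big|\le Cr^d,
\]
where $C$ does not depend on $r$, $J$ or $\varphi$.
\end{prop}

\begin{proof}
For $F=D$ or $F=\Theta$, let $m_F(\gamma)=\int\varphi(E)\ln|F(E+i\gamma)|\,dE$. We have $\Delta\ln|D|=2\pi\sum_z\delta_z$, and $\ln|\Theta|$ is harmonic. By \eqref{eq:L1},
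\[
2\pi\sum_z\varphi(\re z)=m_D'(\eta)-m_D'(-\eta)+o(\eps^{-d}),
\]
and $m_\Theta'$ is constant on $[-\eta,\eta]$ up to $o(\eps^{-d})$. Proposition~\ref{prop:fe} and Cauchy's estimate give $m_D'(-\eta)=m_\Theta'(-\eta)-m_D'(\eta)+o(1)$. With $\gamma=\eps^{5/4}$, we obtain
\begin{equation}\label{eq:count}
\pi\sum_z\varphi(\re z)=m_D'(\eta)-\frac{m_\Theta(\gamma)-m_\Theta(0)}{2\gamma}+o(\eps^{-d}).
\end{equation}
We evaluate both terms using the quantity
\[
\mathcal A=\sum_\pm\int_{\{a\ne0\}}\int\frac{\varphi(E)\,a^2}{(h_\pm-E)^2+a^4}\,dE\,dx\,d\xi .
\]

\smallskip\noindent\emph{The first term.}
For $\im z>0$, the determinant $D$ can be computed without distortion, and $-D'/D=\tr[(P-z)^{-1}-(P-iW-z)^{-1}]$. Writing $\check\varphi(t)=\int e^{itE}\varphi(E)\,dE$, we get
\[
m_D'(\eta)=\re\int_0^\infty\check\varphi(t)e^{-\eta t}\tr\big(e^{-itP}-e^{-it(P-iW)}\big)\,dt .
\]
The trace is bounded by $t\|W\|_{\tr}\le Ct\eps^{-d}$. Since $W$ is scalar, $\|[P,W]\|_{\tr}=O(\eps^{1-d})$. For fixed $t$, we may therefore replace $e^{-it(P-iW)}$ by $e^{-itP}e^{-tW}$. By the functional calculus, the trace multiplied by $(2\pi\eps)^d$ then tends to $\sum_\pm\int e^{-ith_\pm}(1-e^{-ta^2})\,dx\,d\xi$. Dominated convergence gives
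\begin{equation}\label{eq:first}
(2\pi\eps)^dm_D'(\eta)\longrightarrow\pi\sum_\pm\int_{\{a\neq0\}}\varphi(h_\pm)-\mathcal A=\pi\int\varphi(h_+)-\mathcal A+O(r^d).
\end{equation}

\smallskip\noindent\emph{The second term.}
We use \eqref{eq:SS} at $z=E$ and at $z=E+i\gamma$. The spectrum of $S^*S$ lies in $[\eps^K,1]$. By Lemma~\ref{lem:real}, $\|\gamma BG^*GB\|\le C\eps^{1/4}$, and removing $T(z)$ changes $\ln\det S^*S$ by $O(n_\eps\ell)$. Thus
\[
\ln|\Theta(E)|=O(n_\eps\ell),\qquad\ln|\Theta(E+i\gamma)|=-2\gamma(1+O(\eps^{1/4}))\|G(E+i\gamma)B\|_\HS^2+O(n_\eps\ell).
\]
For $d\ge2$ and small $\delta$, we have $n_\eps\ell/\gamma=o(\eps^{-d})$.

Choose cut-offs $Y_0,Y_1,Y_2$ whose symbols are independent of $\eps$ and have squares adding up to $1$, with the following properties:
\begin{itemize}
\item $Y_0$ is supported in $\{|x|<2r,\ |\xi|\le C\}$;
\item $Y_1$ is compactly supported in the set where $Q_{-1}-E$ is elliptic for all $E\in J$;
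\item $Y_2$ vanishes near $\Sigma_+\cup\supp a$.
\end{itemize}
Then $(1+O(\eps))\|GB\|_\HS^2=\sum_j\|Y_jGB\|_\HS^2$. By Lemma~\ref{lem:real}, $\|Y_2GB\|_\HS^2=O(n_\eps/\eps)=o(\eps^{-d})$.

In $Y_0GB$ we may remove the distortion. Plancherel's formula gives
\[
\int_\R\|B(P+iW-E+i\gamma)^{-1}g\|^2\,dE\le2\pi\int_0^\infty\|Be^{it(P+iW)}g\|^2\,dt\le\pi\|g\|^2 .
\]
Hence $\int\varphi\|Y_0GB\|_\HS^2\,dE\le\pi\|Y_0\|_\HS^2+o(1)\le Cr^d\eps^{-d}$.

Finally, the elliptic parametrix gives $(2\pi\eps)^d\int\varphi\|Y_1GB\|_\HS^2\,dE\to\mathcal A+O(r^d)$. Altogether, the second term of \eqref{eq:count}, including its sign, equals $(2\pi\eps)^{-d}(\mathcal A+O(r^d)+o(1))$. Adding \eqref{eq:first} proves the proposition.
\end{proof}

\subsection{The total width}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
In the strip $-\eta\le\im z\le0$, consider
\[
U=\ln\Big|\frac D{\Theta D^*}\Big|,\qquad\Psi(E+i\gamma)=\gamma\,\varphi(E)-\frac{\gamma^3}6\varphi''(E).
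\]
The function $D^*$ has no zeros with $\im z<0$, and real zeros cancel in the quotient $D/D^*$. Hence $\Delta U=2\pi\sum\delta_z$, where the sum runs over the non-real resonances.

On the real axis, $U=-\ln|\Theta|$, $\Psi=0$ and $\partial_\gamma\Psi=\varphi$. On $\im z=-\eta$, Proposition~\ref{prop:fe} and Cauchy's estimate give $|U|+|\nabla U|=O(\eps^2)$. Moreover, $\Delta\Psi=O(\eta^3)$. Green's formula and \eqref{eq:L1} therefore yield
\[
2\pi\sum_z\Psi(z)=\int\varphi(E)\ln|\Theta(E)|\,dE+O(\eps^2+\eta^4\eps^{-d}\ell).
\]
We have $\Psi(z)=-\frac12\varphi(\re z)\Gamma(z)+O(\eta^3)$. By Proposition~\ref{prop:weyl}, the sum has $O(\eps^{-d})$ non-zero terms. Since $|\Theta(E)|^2=\det(1-T(E))$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix one value of $r$ and cover a neighborhood of $[E_1,E_2]$ by the interiors of finitely many intervals $J$. Theorem~\ref{thm:res} gives the first assertion. For small $\eps$, the band is then unchanged when $\nu_0$ is increased. In particular, it does not depend on the choice of $r$.

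Let $0\le\varphi\le1$ be smooth and supported in that neighborhood. For any small $r$, a partition of unity splits $\varphi$ into $O(1/r)$ functions to which Proposition~\ref{prop:weyl} applies. The total error is $O(r^{d-1})$. Letting $r\to0$, we obtain
\[
(2\pi\eps)^d\sum_z\varphi(\re z)\longrightarrow\int\varphi(h_+)\,dx\,d\xi .
\]
Theorems~\ref{thm:sum} and~\ref{thm:trans}, with dominated convergence, give
\[
(2\pi\eps)^d\eps^{-\frac{d+1}2}\sum_z\varphi(\re z)\Gamma(z)\longrightarrow\zeta\big(\tfrac{d+1}2\big)\int\varphi(E)\mathcal F(E)\,dE,
\]
because $\eps^{3-d}\ell^3=o(\eps^{(1-d)/2})$ for $d\le3$.

In both relations, the left-hand side is a positive measure applied to $\varphi$, and the limit measure has no atoms. We may therefore replace $\varphi$ by the indicator function of $[E_1,E_2]$. This proves the second and third assertions.
\end{proof}

\appendix
\section{Notations and computations}\label{app}

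\subsection{Notations}\label{app:not}
The function $\chi\in C_c^\infty((-2,2),[0,1])$ is even and equal to $1$ on $[-1,1]$. Inner products are linear in the first argument, and $\im H=(H-H^*)/2i$. The wave packet transform of $u$ is $\rho\mapsto(2\pi\eps)^{-d/2}\langle u,g_\rho\rangle$, where $g_\rho$ is the normalized Gaussian wave packet of width $\sqrt\eps$ centered at $\rho$. It is an isometry.

A \emph{cut-off at scale} $\varrho\ge\hbar R^{1/5}$ is the Weyl quantization of a real scalar symbol whose $n$-th derivatives are $O(\varrho^{-n})$. Such operators obey the usual calculus with small parameter $\eps/\varrho^2$; see \cite[Chapters 4 and 13]{Zw}. Let $\Omega'$ be the $\hbar R^{1/5}$-neighborhood of $\Omega$. Up to negligible terms, $\|Xu\|\le C\|u\|_{\Omega'}$ if the symbol of $X$ is supported in $\Omega$, and $\|u\|_\Omega\le\|Xu\|$ if it equals $1$ on $\Omega'$.

Let $X$ and $\widetilde X$ be compactly supported cut-offs, with $\widetilde X$ equal to $1$ near the support of $X$. Then
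\[
X\mathbf 1_{|\widetilde X|<1/2}=X(1-\widetilde X)\,(1-\widetilde X)^{-1}\mathbf 1_{|\widetilde X|<1/2}
\]
is negligible in trace norm. Up to this error, the rank of $X$ is at most $4\|\widetilde X\|_\HS^2$. This is bounded by $C\eps^{-d}$ times the volume of the support of $\widetilde X$.

\subsection{Calculus on the sphere}\label{app:E}
We identify $(b,\omega)$ with the covector $-b$ at $\omega$. After the rescaling $b\mapsto b/R$, angular symbols are compactly supported. Up to a factor $R^C$, they belong to a class $S_{\delta'}$ with $\delta'=O(\delta)$, for the parameter $\hbar/(kR)$. The symbolic calculus and the sharp G\aa rding inequality therefore apply \cite[Chapters 4 and 14]{Zw}. Operator norms involve a number of derivatives that depends only on $d$, which explains the factors $R^C$.

The kernel of $\cE[\phi]^*\cE[\psi]$ is
\[
\Big(\frac k{2\pi\hbar}\Big)^{d-1}\int e^{ik(\omega'-\omega)\cdot y/\hbar}\phi(y,\omega)^*\psi(y,\omega')\,dy .
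\]
It is negligible away from the diagonal, by integration by parts in $y$. In local coordinates $p$ on the sphere, write $(\omega(p')-\omega(p))\cdot y=(p'-p)\cdot\Lambda(p,p')y$. The linear map $\Lambda(p,p'):\R^d\to\R^{d-1}$ is onto, and $\Lambda(p,p)y$ is the covector $b$. Integration over its fibers exhibits a pseudodifferential operator whose amplitude on the diagonal is $\int\phi^*\psi\,ds$. This proves \eqref{eq:E1}.

To compute $\cE[\phi]\Op(c)$, we apply the transpose of $\Op(c)$ to the oscillating function $\omega\mapsto e^{ik\omega\cdot y/\hbar}\phi(y,\omega)$. The differential of $\omega\cdot y$ is $b$. Stationary phase gives $e^{ik\omega\cdot y/\hbar}(\phi c+\hbar\phi')$, where $\phi'$ is an amplitude. This proves \eqref{eq:E2}.

For \eqref{eq:E3}, write $c=\chi(|b|)c(0,\omega)+\sum_jc_jb_j$ with angular symbols $c_j$. The function $1-\chi(|b|)$ is also a combination of the $b_j$, with coefficients that are symbols of order $-1$. It remains to note that $\|\Op(b_j)\beta\|\le C\hbar\|\beta\|_{H^1}$.

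\subsection{The Landau--Zener flux}\label{app:flux}
Consider the map that sends $b\in\omega^\perp$ to the orthogonal projection of $Mb$ onto $(M\omega)^\perp$. Its Jacobian is $|\det M|/|M\omega|$. By \eqref{eq:tau},
\[
\int_{\omega^\perp}\tau\,db=\frac{|M\omega|}{|\det M|}\,(k|M\omega|)^{\frac{d-1}2},
\]
which gives \eqref{eq:flux}.

\end{document}
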